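\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}{Example}

\newcommand\FO{\mathrm{FO}}
\newcommand\ESO{\mathrm{ESO}}
\newcommand\B{\mathrm{B}}
\newcommand\Z{\mathsf{Z}}
\newcommand\M{\mathbb{M}}
\newcommand\W{\mathbb{W}}
\newcommand\fs{\models_{\mathrm{fs}}}
\newcommand\id{\mathrm{id}}

\title{Axiomatizing the Beth Closure of the Quantifier ``Uncountably Many''}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove in ZFC that the logic with the quantifier ``there are uncountably
many'' has an extension which is countably compact, is recursively enumerable
for validity, and satisfies Beth's definability theorem.
\end{abstract}

\maketitle

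\section{Introduction}

This paper concerns implicit definitions in the logic $\FO(Q)$, often written
$L(Q_1)$. It adds to first-order logic the formulas
\[ Qx\,\phi, \]
stating that uncountably many $x$ satisfy $\phi$. By results of Fuhrken, Vaught
and Keisler, $\FO(Q)$ is countably compact and its valid sentences are
recursively enumerable; see \cite{Keisler}. The definability theory of
first-order logic does not survive: Friedman \cite{Friedman} showed that Beth's
theorem fails in $\FO(Q)$, and therefore so does interpolation.

Feferman asked whether some countably compact extension of $\FO(Q)$ has
interpolation; see \cite{HS}. We consider the same problem for Beth's theorem.
Here there is a least candidate, the \emph{Beth closure} $\B(Q)$, obtained by
repeatedly making all implicit definitions explicit. Hella and Luosto \cite{HL}
proved that it is not generated by finitely many quantifiers. The difficulty
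with compactness is that $\B(Q)$ can say that an implicit definition has
\emph{no} solution. This is a universal second-order statement, and it may in
turn be used inside further implicit definitions.

The closest earlier result is due to Shelah \cite{Shelah}, who proved that the
Beth closure of the quantifier ``the cofinality is at most $2^{\aleph_0}$'' is
compact. Being fully compact, that logic cannot express $Q$. Cofinality logic
also has a homogeneity property, which provides automorphisms, and Mildenberger
\cite{Mildenberger} showed that $\FO(Q)$ lacks even its local version. Hodges
and Shelah \cite{HS} answered Feferman's question with a strongly compact
cardinal in place of $\aleph_1$, assuming a second one above it. Mekler and
Shelah \cite{MS} proved it consistent that $\FO(Q)$ has the weak Beth property,
which concerns only the definitions that have a solution in every structure.
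For a recent survey see \cite{Vaananen}. We know of no published answer to the
question whether $\B(Q)$ is countably compact, or axiomatizable.

In this paper we show, in ZFC, that it is both. Our main result turns a
structure inside an arbitrary model of set theory with the continuum hypothesis
into a real structure with the same $\B(Q)$-theory. In the last part of the
paper we use this to characterize the valid sentences.

The method has parallels with two steps in the analysis of $\ESO(Q)$ by Engstr\"om and
Kontinen \cite{EK}. The first is the step behind their normal form
\cite[Proposition 3.3]{EK}: second-order witnesses depending on first-order
variables are collected into one witness of higher arity. When the witnesses
are unique, the collected witness is invariant under automorphisms. The second
is the requirement, in \cite[Section 4]{EK}, that the choices along a prefix of
monotone quantifiers be uniform in the parameters. We use prefixes of
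ultrafilter quantifiers, and uniformity is what allows automorphisms to be
extended past them.

Several other ingredients are classical. Duplicating a finite configuration
over an initial segment comes from the two-cardinal theorems of Vaught and
Shelah, and we organize it by Velleman's morasses. Extending automorphisms along
definable types goes back to Ehrenfeucht, Mostowski and Gaifman. Finite supports
come from Fraenkel--Mostowski models, and the passage from invariance to
definability is that of Svenonius.

\section{Preliminaries}

\subsection{The logic $\B(Q)$}

Vocabularies are countable and relational, with symbols of positive arity.
Functions and constants are treated through their graphs.

\begin{defin}
A formula $\psi(S,\bar x)$, which may contain relation symbols other than $S$,
is \emph{implicit in $S$} if
\[ \psi(S,\bar x)\wedge\psi(S',\bar x)\rightarrow
   \forall\bar y\,\bigl(S(\bar y)\leftrightarrow S'(\bar y)\bigr) \]
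is valid, where $S'$ is a new symbol. The formulas of $\B(Q)$ are generated from
the atomic formulas by $\neg$, $\wedge$, $\exists x$, $Qx$ and the following
rule: if $\psi\in\B(Q)$ is implicit in $S$, then $\exists S\,\psi\in\B(Q)$. The
second-order quantifier has its usual meaning.
\end{defin}

A relation satisfying $\psi(S,\bar a)$ is called a \emph{solution for $\bar a$}.
A logic has the \emph{Beth property} if for every sentence $\psi$ implicit in
$S$ there is a formula $\chi(\bar y)$ in the remaining vocabulary such that
$\psi\models\forall\bar y\,(S(\bar y)\leftrightarrow\chi(\bar y))$.

\begin{prop}\label{regular}
$\B(Q)$ is closed under substitution and relativization and has the Beth
property. It is contained in every extension of $\FO(Q)$ that has the Beth
property and is closed under substitution and the first-order operations.
\end{prop}

\begin{proof}
Substituting a formula without $S$ for another relation symbol keeps a formula
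implicit in $S$. The relativization of $\exists S\,\psi(S,\bar x)$ to $A$ is
$\exists S\,(S\subseteq A^k\wedge\bar x\in A\wedge\psi^A)$, and its matrix is
again implicit. If a sentence $\psi$ is implicit in $S$, then
$\exists S\,(\psi\wedge S(\bar y))$ defines $S$ explicitly. For the last claim,
treat free variables as constants and note that if $\chi$ defines $S$
explicitly, then $\exists S\,\psi$ is equivalent to $\psi(\chi/S)$.
\end{proof}

The following example, based on one of Keisler, shows how automorphisms control
the new quantifier.

\begin{example}\label{ex}
Consider two equivalence relations whose classes have size $\aleph_1$, one with
$\aleph_0$ classes and one with $\aleph_1$ classes. In each, tuples with the same
quantifier-free type are conjugate under an automorphism. Hence a unique solution
for $\bar a$ is quantifier-free definable from $\bar a$. By induction on the
nesting of second-order quantifiers, every formula of $\B(Q)$ is equivalent to
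the same quantifier-free formula in both structures. But the countability and
the uncountability of the set of classes can each be expressed in $\FO(Q)$ using
a set of representatives. So $\B(Q)$ does not have interpolation.
\end{example}

\subsection{The theory $\Z$}

Let $\Z$ be Zermelo set theory with choice, together with the existence of
$\omega_1$ and the continuum hypothesis CH. Under CH, $V_{\omega_1+\omega}$ is a
model of $\Z$. Models of $\Z$ are not assumed to be well-founded.

A \emph{structure in} $K\models\Z$ is given by an element of $K$ that $K$ regards
as a non-empty subset of $\omega_1$ and, for each symbol of the vocabulary, an
element that $K$ regards as a relation on this set. For such a structure $\M$
and a sentence $\psi\in\B(Q)$, the statement ``$\M\models\psi$'' is a first-order
formula about finitely many elements of $K$.

\begin{lemma}\label{objects}
$\Z$ proves that the following objects exist.
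\begin{enumerate}[(a)]
\item A function $\gamma:\omega_1\to\omega_1$ and ultrafilters $d_x$
  $(x<\omega_1)$ and $U_r$ $(r<\omega)$ on $\omega_1$ such that
  \begin{itemize}
  \item $\{y : y<\gamma(x)\}\in d_x$;
  \item $\{x:\gamma(x)\in C\}\in U_r$ for every club $C$;
  \item if $X_s\in U_r$ for all $s\in\omega_1^{<\omega}$, then
    $\{x : X_s\in d_x\text{ for all }s\in\gamma(x)^{<\omega}\}\in U_{r+1}$.
  \end{itemize}
\item For each finite set $\Delta$ of relations on $\omega_1$ a club $C_\Delta$,
  and for each $\delta\in C_\Delta$ and finite $t\subseteq\omega_1$ an increasing
  map $\rho_{\Delta,\delta,t}:t\to\omega_1$. This map preserves the relations in
  $\Delta$ and their complements, is the identity on $t\cap\delta$, and sends
  $t\setminus\delta$ above all of $t$.
\item An ultrafilter $F$ on the finite subsets of $\omega_1$ containing
  $\{t:\alpha\in t\}$ for each $\alpha$, and a function $e$ such that
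  $e(\alpha,\cdot)$ maps $\omega$ onto $\alpha+1$ for each $\alpha<\omega_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By CH, list as $(\gamma(x),z_x)$, $x<\omega_1$, all pairs consisting of a
non-zero countable ordinal and a map from $\omega$ into it. Let $d_x$ be the image
under $z_x$ of a fixed non-principal ultrafilter on $\omega$. The existence of
$U_0$ is clear.

Given $U_r$, we check the finite intersection property of the sets required to
be in $U_{r+1}$. By taking intersections, it suffices to consider one club $C$ and
one family $(X_s)$. Choose a non-zero $\delta\in C$ such that every finite
intersection of sets $X_s$ with $s\in\delta^{<\omega}$ meets $\delta$. List
$\delta^{<\omega}$ as $s_0,s_1,\ldots$ and choose
$z(i)\in\delta\cap X_{s_0}\cap\dots\cap X_{s_i}$. The index $x$ of $(\delta,z)$
is as required.

(b) Let $C_\Delta$ consist of the ordinals that form elementary substructures of
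$(\omega_1,<,\Delta)$. For every $\beta<\delta$, the quantifier-free type of
$t\setminus\delta$ over $t\cap\delta$ is realized above $\beta$. By elementarity
the same holds for every $\beta<\omega_1$.

Part (c) is immediate from the axiom of choice.
\end{proof}

\subsection{Morasses}

We identify a natural number with the set of its predecessors. Suppose that
$\theta_0=1$, $\sigma_n<\theta_n$ and $\theta_{n+1}=2\theta_n-\sigma_n$. Define
$f_n:\theta_n\to\theta_{n+1}$ by
\[ f_n(i)=\begin{cases} i &\text{if } i<\sigma_n,\\
   \theta_n+i-\sigma_n &\text{otherwise.}\end{cases} \]
For $n\le m$ let $\Phi_{nm}$ be the set of maps
$h_{m-1}\circ\dots\circ h_n:\theta_n\to\theta_m$ with $h_j\in\{\id,f_j\}$. The
next theorem of ZFC says that there is a neat simplified $(\omega,1)$-morass. It
is due to Velleman \cite{Velleman1,Velleman2}; for this form of the definition
see also \cite[Section 2]{Irrgang}.

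\begin{thm}\label{morass}
There are numbers $\theta_n,\sigma_n$ as above and sets $\Phi_n$ of increasing maps
$\theta_n\to\omega_1$ such that:
\begin{enumerate}[(i)]
\item $\Phi_n=\{u\circ h: u\in\Phi_m,\ h\in\Phi_{nm}\}$ whenever $n\le m$;
\item for $v\in\Phi_n$ and $v'\in\Phi_{n'}$ there are $m\geq n,n'$, $u\in\Phi_m$,
  $h\in\Phi_{nm}$ and $h'\in\Phi_{n'm}$ with $v=u\circ h$ and $v'=u\circ h'$;
\item the ranges of the maps in $\bigcup_n\Phi_n$ cover $\omega_1$.
\end{enumerate}
\end{thm}

\section{From models of $\Z$ to models of $\B(Q)$}

In this section we fix $K\models\Z$ and a structure $\M$ in $K$, and we find a real
structure with the $\B(Q)$-theory that $K$ attributes to $\M$. Let $L$ consist of
$\in$ and constants for the universe and relations of $\M$ and for the objects of
Lemma \ref{objects}, with one constant for each indexed family. Let $T$ be the
$L$-theory of $K$. ``Definable'' always means definable by an $L$-formula, and
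$\bar a\equiv\bar b$ means that $\bar a$ and $\bar b$ have the same $L$-type.

\subsection{Weak models}

Take an $\omega$-saturated model of $T$ and expand it by the following relations,
using one symbol for each length of tuples.
\begin{itemize}
\item $\bar a\sim\bar b$ holds iff $\bar a\equiv\bar b$.
\item \emph{$y$ is $D$-generic over $\bar a$} iff $D$ is, in the sense of the model,
  an ultrafilter on a set $I$ containing $y$, and for every $L$-formula $\chi$,
  \[ \chi(y,\bar a)\iff\{z\in I:\chi(z,\bar a)\}\in D. \]
\item \emph{$p$ is good} iff the following holds. In the sense of the model, $p$ is a
  finite sequence $(b,\Delta_1,\dots,\Delta_r)$ in which each $\Delta_j$ is a finite
  set of relations on $\omega_1$. The number $r=r(p)$ is non-standard. Write $p_n$
  for $p$ with its last $n$ entries removed. Then, for every standard $n$, each
  relation on $\omega_1$ given by an $L$-formula with parameter $p_{n+1}$ belongs to
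  the last entry of $p_n$.
\end{itemize}
Let $T^\sharp$ be the first-order theory of this expansion.

\begin{defin}
A \emph{weak model} is a countable recursively saturated model $\W$ of $T^\sharp$.
We write $\Omega$ for the set of elements of $\W$ that belong to its $\omega_1$.
\end{defin}

In a weak model $\sim$ may be strictly finer than $\equiv$, and we will need both
relations.

\begin{lemma}\label{weak}
The following hold in every weak model, where $\approx$ is either $\sim$ or $\equiv$.
\begin{enumerate}[(i)]
\item\label{w1} The equivalence relation $\sim$ refines $\equiv$ and preserves
  genericity. The relation $\approx$ is preserved under passing to subtuples and
  adjoining values of definable functions. If $\bar a\approx\bar b$, then for every
  $c$ there is $d$ with $\bar ac\approx\bar bd$.
\item\label{w2} Every element is the first entry of a good sequence, and if $p$ is good
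  then so is $p_1$. For every ultrafilter $D$ there are $D$-generic elements over any
  tuple, and they are generic over its subtuples.
\item\label{w3} If $\bar w\bar c\approx\bar w\bar c'$, $D$ is definable from $\bar w$, and
  $y$ is $D$-generic over $\bar w\bar c\bar c'$, then
  $\bar wy\bar c\approx\bar wy\bar c'$.
\item\label{w4} Let $q$ be good, $r=r(q)$, and let $x$ be $U_{r+1}$-generic over $q$. Let
  $\bar a$ be a tuple of ordinals below $\gamma(x)$, and let $y$ be $d_x$-generic over
  $qx\bar a$. Then $y,\gamma(y)<\gamma(x)$, and $y$ is $U_r$-generic over $q\bar a$. In
  particular $a,\gamma(a)<\gamma(y)$ for every $a$ in $\bar a$.
\item\label{w5} Let $p$ be good with last entry $\Delta$, let $x$ be $U_{r(p)}$-generic
  over $p$, and put $\delta=\gamma(x)$. Let $t$ be $F$-generic over a tuple $\bar c$ from
  $\Omega$. Then $\delta\in C_\Delta$, the entries of $\bar c$ are in $t$, and
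  $p_1\bar c\sim p_1\rho_{\Delta,\delta,t}(\bar c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
First consider the claims about $\equiv$. The extension property in \eqref{w1} follows
from recursive saturation. For \eqref{w3}, genericity reduces $\chi(y,\bar w,\bar c)$ to an
$L$-formula about $\bar w\bar c$, and it reduces $\chi(y,\bar w,\bar c')$ to the same
formula about $\bar w\bar c'$.

The remaining claims are first-order schemes in the language of $T^\sharp$. It is
therefore enough to check them in the $\omega$-saturated model, where $\sim$ is $\equiv$.
There \eqref{w1} is clear and \eqref{w3} has just been proved.

For \eqref{w2}, finitely many of the requirements on a good sequence are met by a
sequence of large standard length, whose entries $\Delta_1,\Delta_2,\ldots$ are chosen in
this order using separation. The requirements on a generic element are also finitely
satisfiable. Saturation gives both.

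For \eqref{w4}, we have $y<\gamma(x)$ by the choice of $d_x$. The ordinal $\gamma(x)$ lies
in every club definable from $q$, so it is closed under $\gamma$, and
$\gamma(y)<\gamma(x)$. Given $\chi$, let $X_{\bar s}$ be whichever of
$\{z:\chi(z,q,\bar s)\}$ and its complement lies in $U_r$; for sequences of other lengths
let it be $\omega_1$. This family is definable from $q$. By Lemma \ref{objects}(a) and the
genericity of $x$, we get $X_{\bar a}\in d_x$, and hence $y\in X_{\bar a}$.

For \eqref{w5}, the club $C_\Delta$ is definable from $p$ and so contains $\delta$. The
entries of $\bar c$ are in $t$ by the choice of $F$. Finally, $\Delta$ contains every
relation on $\omega_1$ definable from $p_1$.
\end{proof}

Item \eqref{w4} is the uniformity mentioned in the introduction: over parameters below
$\gamma(x)$, the quantifier $d_x$ acts in a way that does not depend on $x$.

\subsection{Uncountable models with many automorphisms}

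Let $\W$ be a weak model and $p$ a good sequence with first entry $b$. Two tuples
$\bar a,\bar a'$ from $\Omega$ are \emph{similar} if $p_n\bar a\sim p_n\bar a'$ for some $n$,
and hence for all larger $n$. A relation on $\Omega$ is \emph{$p$-invariant} if it is
closed under similarity. Relations definable from $b$ are $p$-invariant.

Suppose that each finite tuple $\bar a$ from a set $N$ is assigned a similarity class
$[\bar a]$, compatibly with equality and with rearranging and omitting coordinates. Then
each $p$-invariant relation $R$ induces the relation
$R^N=\{\bar a:[\bar a]\subseteq R\}$ on $N$.

\begin{prop}\label{model}
There is a set $N$ with such an assignment for which the following hold.
\begin{enumerate}[(i)]
\item\label{n1} Let $\bar a_0\in[\bar a]$. For every $c\in N$ there is $c_0\in\Omega$ with
  $\bar a_0c_0\in[\bar ac]$, and for every $c_0\in\Omega$ there is such a $c\in N$.
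\item\label{n2} If $[\bar a]=[\bar a']$, then some permutation of $N$ that preserves the
  class of every tuple maps $\bar a$ to $\bar a'$.
\item\label{n3} If $\bar a_0\in[\bar a]$, $\bar a_0'\in[\bar a']$ and
  $p\bar a_0\equiv p\bar a_0'$, then some permutation of $N$ maps $\bar a$ to $\bar a'$ and
  preserves $R^N$ for every $R$ definable from $b$.
\item\label{n4} $|N|=\aleph_1$, and a subset of $N$ is uncountable iff it is unbounded
  in $<^N$.
\end{enumerate}
\end{prop}

\begin{proof}
We build finite approximations and take their direct limit along the morass of
Theorem \ref{morass}. Fix an enumeration of $\Omega$.

\smallskip\noindent\emph{The stages.}
Stage $n$ consists of the following data.
\begin{itemize}
\item A finite set $A_n\subseteq\Omega$.
\item \emph{Markers} $x_i\in A_n$ for $i<\theta_n$. Each is $U_{r(p_n)}$-generic over $p_n$,
  and the ordinals $\gamma(x_i)$ belong to $A_n$ and increase strictly with $i$.
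\item A finite set $\Gamma_n$ of labels. A label $g$ carries a partial injection of $A_n$,
  also written $g$, a \emph{kind} $\approx_g$, which is $\sim$ or $\equiv$, and a
  \emph{level} $l\le\theta_n$.
\end{itemize}
We say that $g$ \emph{respects} a tuple $\bar w$ if $\bar w\bar c\approx_g\bar wg(\bar c)$,
where $\bar c$ lists the domain of $g$. We require that a label of level $l$ respects the
tuple consisting of $p_n$ and the markers $x_i$ with $i\geq l$. The \emph{level} of
$c\in A_n$ is the number of $i$ with $\gamma(x_i)\le c$. Stage $0$ has one marker and no
labels.

Along with stage $n+1$ we define, for $h\in\{\id,f_n\}$, a map $E_h$ taking $A_n$ into
$A_{n+1}$ and $\Gamma_n$ into $\Gamma_{n+1}$ such that:
\begin{enumerate}[(1)]
\item $p_{n+1}\bar c\sim p_{n+1}E_h(\bar c)$ for all $\bar c$ from $A_n$;
\item $E_h(g)$ has the kind of $g$ and extends $E_h\circ g\circ E_h^{-1}$, and its domain and
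  range contain $E_h(A_n)$;
\item $E_h$ takes level $0$ to level $0$, and level $l>0$ to level $h(l-1)+1$;
\item the two maps $E_h$ agree on elements and labels of level at most $\sigma_n$.
\end{enumerate}

\smallskip\noindent\emph{Duplicating the elements.}
Write $A$, $\theta$, $\sigma$, $f$ for $A_n$, $\theta_n$, $\sigma_n$, $f_n$. Put $q=p_{n+1}$,
$r=r(q)$ and $\delta=\gamma(x_\sigma)$, and let $\Delta$ be the last entry of $p_n$. Choose $t$
to be $F$-generic over $p_n$ and $A$, and let $\rho=\rho_{\Delta,\delta,t}$. On $A$ we let
$E_{\id}$ be the identity and $E_f=\rho$. Then (1) holds by Lemma \ref{weak}\eqref{w5}. The
elements of level at most $\sigma$ are those below $\delta$, so (4) holds for elements.

Let $B=A\cup\rho(A)$. Continue the list of markers by putting $x_{f(i)}=\rho(x_i)$ for
$\sigma\le i<\theta$. Every $x_i$ with $i<\theta_{n+1}$ is now $U_{r+1}$-generic over $q$. Since
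$\gamma(\rho(x_i))=\rho(\gamma(x_i))$, the ordinals $\gamma(x_i)$ still increase, and
\begin{equation}\label{above}
 c<\gamma(x_i)\qquad\text{for all $c\in A$ and $i\geq\theta$.}
\end{equation}

\smallskip\noindent\emph{The new markers.}
For $i=0,\dots,\theta_{n+1}-1$ in turn, choose $y_i$ to be $d_{x_i}$-generic over $q$, $B$ and
$y_0,\dots,y_{i-1}$. These are the markers of stage $n+1$. By Lemma \ref{weak}\eqref{w4} we have
$y_j<\gamma(x_j)<\gamma(x_i)$ for $j<i$. The same lemma therefore gives:
\begin{equation}\label{uniform}
 y_i\text{ is $U_r$-generic over $q$, $y_0,\dots,y_{i-1}$ and }\{c\in B:c<\gamma(x_i)\}.
\end{equation}
It follows that the $\gamma(y_i)$ increase. As $\gamma(y_i)<\gamma(x_i)$, it also follows that
$c<\gamma(y_i)$ iff $c<\gamma(x_i)$, for $c\in B$. Together with \eqref{above} and the
properties of $\rho$, this gives (3) for elements.

\smallskip\noindent\emph{Duplicating the labels.}
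Let $g\in\Gamma_n$ have level $l$. If $l\le\sigma$, it gets a single successor
$E_{\id}(g)=E_f(g)$ of level $l$. If $l>\sigma$, it gets a successor $E_{\id}(g)$ of level $l$ and
a successor $E_f(g)$ of level $\theta+l-\sigma$. To each successor, of level $l'$ say, we assign
a map that respects $q$ together with the $y_i$ for $i\geq l'$.

\emph{Case 1: $l\le\sigma$.} By Lemma \ref{weak}\eqref{w3}, $g$ respects
$p_n,x_l,\dots,x_{\theta-1},t$. The map $\rho$ is definable from this tuple, because the tuple
includes $x_\sigma$. Hence $g\cup\rho g\rho^{-1}$ is a partial injection that respects $q$ together
with all $x_i$ for $l\le i<\theta_{n+1}$. We assign this map to the successor. Applying Lemma
\ref{weak}\eqref{w3} with $D=d_{x_i}$ for $i=l,l+1,\ldots$ adds the $y_i$ to the respected tuple.

\emph{Case 2: $l>\sigma$, and the successor is $E_f(g)$.} We assign $\rho g\rho^{-1}$. By (1) it
respects $q$ together with the $x_i$ for $i\geq\theta+l-\sigma$. The corresponding $y_i$ are added
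as in Case 1.

\emph{Case 3: $l>\sigma$, and the successor is $E_{\id}(g)$.} We assign $g$ itself. As in Case 1,
it respects $q,y_l,\dots,y_{\theta-1}$. It need not respect the $x_i$ with $i\geq\theta$. But for such
$i$, by \eqref{above} and \eqref{uniform}, $y_i$ is $U_r$-generic over $q$, the earlier $y_j$ and all
of $A$. Since $U_r$ is definable from $q$, Lemma \ref{weak}\eqref{w3} with $D=U_r$ adds these $y_i$ one
at a time.

\smallskip\noindent\emph{Completing the stage.}
Using Lemma \ref{weak}\eqref{w1}, extend each of these maps, keeping the tuple that it is required to
respect, until its domain and range contain $B$.

Next consider each $m\le n$, each composite $E:A_m\to B$ of the maps $E_h$, and each of the first $n$
elements $c$ of $\Omega$. Choose $d$ with $q\bar ac\sim qE(\bar a)d$, where $\bar a$ lists $A_m$. This
is possible by (1).

Let $A_{n+1}$ consist of $B$, the $y_i$, the $\gamma(y_i)$, and the finitely many elements just chosen.
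Finally, for each kind and each partial injection of $A_{n+1}$ that respects $q$ in the sense of that
kind, add a new label of level $\theta_{n+1}$. Now (1)--(4) hold.

\smallskip\noindent\emph{The limit.}
We claim that if two words $h_n,\dots,h_{m-1}$ and $h'_n,\dots,h'_{m-1}$ have composites that agree on
$\{0,\dots,l-1\}$, then the corresponding composites of the maps $E_h$ agree on elements and labels of
level at most $l$.

We use induction on $m$. The maps $\id$ and $f_{m-1}$ have a common left inverse. So the composites of
the words without their last letters also agree on $\{0,\dots,l-1\}$, and the induction hypothesis
applies to them. If the last letters are equal, we are done. If they differ, the common image of
$\{0,\dots,l-1\}$ in $\theta_{m-1}$ is contained in $\sigma_{m-1}$, and we conclude by (3) and (4).

Taking $l=\theta_n$, we obtain a well-defined map $E_h$ for each $h\in\Phi_{nm}$. Call a pair $(n,v)$
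with $v\in\Phi_n$ a \emph{node}. Put $(n,v)\le(m,u)$ if $n\le m$ and $v=u\circ h$ for some, necessarily
unique, $h\in\Phi_{nm}$. By Theorem \ref{morass} the nodes are directed, and every node lies below nodes
of all later stages. Place a copy of $(A_n,\Gamma_n)$ at each node $(n,v)$, and let $(N,\Gamma)$ be the
direct limit under the maps $E_h$.

By (1), all representatives of a tuple from $N$ are similar, and this defines its class. By (2), every
member of $\Gamma$ acts as a permutation of $N$. Those of kind $\sim$ preserve all classes, and those of
kind $\equiv$ preserve $R^N$ for every $R$ definable from $b$.

Similarity has the extension property of Lemma \ref{weak}\eqref{w1}. This gives the first half of
\eqref{n1}. It also reduces the second half to the case in which $\bar a_0$ represents $\bar a$ at some
node, and that case is handled by the elements $d$ chosen above.

In \eqref{n2} and \eqref{n3}, represent both tuples at one node. At any node above it of sufficiently
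large stage $m$, the map between their representatives respects $p_m$, in the sense of $\sim$ or of
$\equiv$ respectively. That map carries a label, which gives the required permutation.

It remains to prove \eqref{n4}. To an element of level $l>0$ at the node $(n,v)$ attach the ordinal
$v(l-1)$. By (3) this is well defined on $N$, and by Theorem \ref{morass}(iii) every countable ordinal
occurs. There are $\aleph_1$ nodes, so $|N|=\aleph_1$.

The elements of $A_n$ below the $\omega$ of $\W$ have level $0$. By the claim with $l=0$, such an element
has the same image in $N$ from all nodes of stage $n$. Hence $\omega^N$ is countable. By \eqref{n1},
$(N,<^N,\omega^N,e^N)$ is elementarily equivalent to $(\Omega,<,\omega,e)$. So $<^N$ is a linear order
whose bounded subsets are countable, and \eqref{n4} follows.
\end{proof}

\subsection{A normal form over weak models}

An element $b$ of a weak model $\W$ \emph{supports} a relation $R$ on $\Omega$ if
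$b\bar a\sim b\bar a'$ implies $R(\bar a)\leftrightarrow R(\bar a')$. A relation with a support is
\emph{finitely supported}; finitely many supports can be combined by pairing. A relation is
$p$-invariant iff every $p_n$ supports it. In particular this holds if the first entry of $p$
supports it.

For finitely supported relations $\bar R$ we define $\W\fs\psi(\bar R,\bar a)$ as follows. First-order
variables range over $\Omega$, the quantifier $Q$ means ``for unboundedly many'', and second-order
variables range over the finitely supported relations.

Let $G$ be the group of permutations of $\W$ that preserve every $\sim$-class. By countability and Lemma
\ref{weak}\eqref{w1}, the classes are the orbits of $G$. So $b$ supports $R$ iff the stabilizer of $b$
preserves $R$. Clearly $G$ preserves $\fs$.

\begin{prop}\label{compare}
Let $\psi\in\B(Q)$ and let $\W$ be a weak model.
\begin{enumerate}[(i)]
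\item\label{c1} If $p$ is good, $N$ is as in Proposition \ref{model}, the relations $\bar R$ are
  $p$-invariant and $\bar a_0\in[\bar a]$, then
  \[ (N,\bar R^N)\models\psi(\bar a)\iff\W\fs\psi(\bar R,\bar a_0). \]
\item\label{c2} If $\psi$ is implicit in $S$, then for all finitely supported $\bar R$ and all $\bar a_0$,
  at most one finitely supported $S$ satisfies $\W\fs\psi(\bar R,S,\bar a_0)$.
\end{enumerate}
\end{prop}

\begin{proof}
First, \eqref{c1} for $\psi$ implies \eqref{c2} for $\psi$. Given two solutions $S$ and $S'$, take a good
$p$ whose first entry supports $\bar R$, $S$ and $S'$. By Proposition \ref{model}\eqref{n1}, every
similarity class is the class of a tuple from $N$. By \eqref{c1}, $S^N$ and $S'^N$ are solutions for the
same tuple in $(N,\bar R^N)$. They are therefore equal, and so $S=S'$.

We prove \eqref{c1}, for all $p$ at once, by induction on the number of connectives and quantifiers. The
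atomic and Boolean cases are trivial. The cases of $\exists$ and $Q$ follow from Proposition
\ref{model}\eqref{n1} and \eqref{n4}.

Consider $\exists S\,\psi(S,\bar x)$. As in \cite{EK}, let $\hat\psi$ arise from $\psi$ by replacing each
$S(\bar y)$ by $\hat S(\bar x,\bar y)$, after renaming bound variables. The induction hypothesis applies
to both $\psi$ and $\hat\psi$.

Suppose that $(N,\bar R^N)$ has a solution for $\bar a$. Form the set of all $(\bar a',\bar c)$ such that
$\bar c$ belongs to a solution for $\bar a'$. It is invariant under the automorphisms of $(N,\bar R^N)$. By
Proposition \ref{model}\eqref{n2} it equals $\hat S^N$ for a $p$-invariant $\hat S$. By uniqueness, its
section at $\bar a$ is the solution for $\bar a$. The induction hypothesis for $\hat\psi$ now shows that the
finitely supported relation $\hat S(\bar a_0,\cdot)$ is a solution for $\bar a_0$ in $\W$.

Conversely, suppose that $\W$ has a finitely supported solution for $\bar a_0$. Let $\hat S$ be the set of
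all $(\bar a',\bar c)$ such that $\bar c$ belongs to a finitely supported solution for $\bar a'$. Every
support of $\bar R$ supports $\hat S$, so $\hat S$ is $p$-invariant. By \eqref{c2} for $\psi$, its section at
$\bar a_0$ is a solution. By the induction hypothesis for $\hat\psi$, the section of $\hat S^N$ at $\bar a$ is
a solution in $(N,\bar R^N)$.
\end{proof}

We can now remove the second-order quantifiers altogether.

\begin{prop}\label{normal}
For every $\psi(\bar R,\bar x)\in\B(Q)$ there is a first-order formula $\psi^\sharp(\bar R,\bar x,u)$, in the
language of $T^\sharp$ extended by $\bar R$, such that
\[ \W\fs\psi(\bar R,\bar a)\iff(\W,\bar R)\models\psi^\sharp(\bar R,\bar a,b) \]
whenever $\W$ is a weak model and $b$ supports the relations $\bar R$.
\end{prop}

\begin{proof}
We use induction, and only the case $\exists S\,\psi$ needs an argument. Let $\eta(S,\bar a,b)$ be the
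first-order formula saying that $S$ is a relation on $\Omega$ supported by $\langle b,\bar a\rangle$ and that
$\psi^\sharp(\bar R,S,\bar a,\langle b,\bar a\rangle)$ holds. Treating $\bar a$ and $b$ as constants, consider
the theory
\[ T^\sharp+\text{``$\bar a$ is from $\Omega$ and $b$ supports $\bar R$''}+\eta(S,\bar a,b). \]
It defines $S$ implicitly. Otherwise there would be a countable recursively saturated structure with two
different interpretations of $S$, contrary to Proposition \ref{compare}\eqref{c2}. By Beth's theorem for
first-order logic, the theory defines $S$ explicitly by some formula $\chi(\bar y,\bar a,b)$.

If $b$ supports $\bar R$, then a finitely supported solution for $\bar a$ is unique, and so is preserved by the
stabilizer of $\langle b,\bar a\rangle$. It therefore satisfies $\eta$. Hence we can take
$\eta(\chi/S,\bar x,u)$ as $(\exists S\,\psi)^\sharp$.
\end{proof}

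\subsection{The main result}

A relation on $\Omega$ is \emph{internal} if it is the extension of an element of $\W$. That element supports
it. So far we have only used the automorphisms of kind $\sim$. Those of kind $\equiv$ show that solutions over
internal relations are internal.

\begin{prop}\label{internal}
Let $\W$ be a weak model, let $\bar R$ be internal, and let $\psi\in\B(Q)$. Then
\[ \W\fs\psi(\bar R,\bar a)\iff\W\models\text{``}(\omega_1,\bar R)\models\psi(\bar a)\text{''}. \]
\end{prop}

\begin{proof}
We use induction on the formula. The first-order steps are trivial, and $\Z$ proves that a subset of
$\omega_1$ is uncountable iff it is unbounded. For $\exists S\,\psi$ it suffices to show that a finitely
supported $S$ with $\W\fs\psi(\bar R,S,\bar a)$ is internal.

Let $b$ code $\bar R$ and $\bar a$. By uniqueness, $b$ supports $S$. Let $p$ be good with first entry $b$. If
$S$ is definable from $p$, then it is internal by separation.

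Suppose that it is not. Then for any finitely many $L$-formulas with parameter $p$, some tuple in $S$ and some
tuple outside $S$ agree on all of them. So $(\W,S)$ has a countable recursively saturated elementary extension
$(\W',S')$ containing tuples $\bar c_0,\bar c_0'$ from its $\omega_1$ with
\[ p\bar c_0\equiv p\bar c_0',\qquad \bar c_0\in S',\qquad \bar c_0'\notin S'. \]
In $\W'$ the sequence $p$ is still good and $b$ supports $S'$. We continue to write $\bar R$ for the extensions
in $\W'$ of the same internal relations. By Proposition \ref{normal}, $\W'\fs\psi(\bar R,S',\bar a)$.

Apply Proposition \ref{model} to $\W'$ and $p$. The relation $\{\bar a\}$ is definable from $b$, and it induces a
singleton $\{\bar a^*\}$ on $N$. By Proposition \ref{compare}, $S'^N$ is a solution for $\bar a^*$ in
$(N,\bar R^N)$. Choose $\bar c,\bar c'$ from $N$ with $\bar c_0\in[\bar c]$ and $\bar c_0'\in[\bar c']$. By
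Proposition \ref{model}\eqref{n3}, some automorphism of $(N,\bar R^N,\bar a^*)$ maps $\bar c$ to $\bar c'$. It maps
$S'^N$ to a different solution for $\bar a^*$. This is impossible, since $\psi$ is implicit in $S$.
\end{proof}

\begin{thm}\label{main}
Let $\M$ be a structure in a model $K$ of $\Z$. There is a structure $\M^*$ of cardinality at most $\aleph_1$ such
that, for every sentence $\psi\in\B(Q)$ of its vocabulary,
\[ \M^*\models\psi\iff K\models\text{``}\M\models\psi\text{''}. \]
Moreover, the automorphism group of $\M^*$ has only countably many orbits on finite tuples.
\end{thm}

\begin{proof}
Take a weak model $\W$, a good $p$, and $N$ as in Proposition \ref{model}. The constants for $\M$ give internal
relations $A,\bar R$ on $\Omega$, where $A$ is the universe. They are definable without parameters. Put
$\M^*=(A^N,\bar R^N)$.

Apply Propositions \ref{compare} and \ref{internal} to the relativization $\psi^A$. They show that
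$\M^*\models\psi$ iff $\W$ satisfies ``$\M\models\psi$''. This proves the equivalence, since $\W$ and $K$ have the
same $L$-theory. The last claim follows from Proposition \ref{model}\eqref{n2}, as there are only countably many
similarity classes.
\end{proof}

\section{Characterizing the valid sentences}

Theorem \ref{main} assumes CH inside $K$ only. In this section we show that every satisfiable sentence holds in a
structure in some such $K$, whatever the real size of the continuum.

\begin{thm}\label{valid}
A sentence $\psi\in\B(Q)$ has a model iff $\Z$ is consistent with the statement that $\psi$ has a model whose
universe is a subset of $\omega_1$.
\end{thm}

\begin{proof}
The implication from right to left is Theorem \ref{main}.

Suppose that $\psi$ has a model. By reflection, the L\"owenheim--Skolem theorem and the Mostowski collapse, there is
a countable transitive model $H$ of a sufficiently large finite part of ZFC, and a structure $\M\in H$, such that $H$
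satisfies ``$\M\models\psi$''. Let $\mu$ be $|\M|+2^{\aleph_0}$ as computed in $H$. Let $H'$ be a generic extension of
$H$ by the collapse of $\mu$ to $\omega_1$ with countable conditions. This forcing is weakly homogeneous and adds no
countable sequences of elements of $H$. In $H'$ we have CH and $|\M|\le\aleph_1$. Thus
$K=(V_{\omega_1+\omega})^{H'}$ is a model of $\Z$, and every structure in $H'$ on the universe of $\M$ is isomorphic in
$H'$ to a structure in $K$.

It follows that on such structures an implicit formula of $\B(Q)$ has at most one solution, for each tuple, in the
sense of $H'$. Indeed, that two given relations are distinct solutions for some tuple is expressed by a sentence of
$\B(Q)$. If this sentence held in a structure in $K$, it would have a real model by Theorem \ref{main}.

We now show by induction that $H$ and $H'$ agree on every formula of $\B(Q)$, for all relations in $H$ on the universe
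of $\M$. They agree on which sets of $H$ are countable, and this settles the case of $Q$. For $\exists S$, a solution in
$H$ is a solution in $H'$ by the induction hypothesis. A solution in $H'$ is unique there. It is thus a subset of a set in
$H$ and is definable in $H'$ from parameters in $H$. By weak homogeneity it belongs to $H$, and by the induction hypothesis
it is a solution in $H$.

Hence $H'$ satisfies ``$\M\models\psi$'', and $K$ witnesses the required consistency.
\end{proof}

We can now prove the result announced in the introduction.

\begin{thm}\label{final}
The logic $\B(Q)$ extends $\FO(Q)$ and has the Beth property. Furthermore:
\begin{enumerate}[(i)]
\item every finitely satisfiable countable set of $\B(Q)$-sentences has a model of cardinality at most $\aleph_1$, with
  countably many orbits on finite tuples;
\item over a recursive vocabulary, the set of formulas and the set of valid sentences of $\B(Q)$ are recursively
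  enumerable.
\end{enumerate}
\end{thm}

\begin{proof}
The first claim is Proposition \ref{regular}.

(i) Let $\Theta$ be such a set. Add to $\Z$ constants for a structure $\M$ with universe contained in $\omega_1$, and the
axioms ``$\M\models\psi$'' for $\psi\in\Theta$. By Theorem \ref{valid} every finite part of this first-order theory is
consistent. So the theory has a model $K$, and Theorem \ref{main} applies.

(ii) By Theorem \ref{valid}, a sentence of $\B(Q)$ is valid iff $\Z$ proves that it holds in all structures whose universe
is a subset of $\omega_1$. That a formula of $\B(Q)$ is implicit in $S$ is the validity of a sentence of $\B(Q)$. We may
therefore replace the side condition in the formation rule for $\exists S$ by the existence of the corresponding proof in
$\Z$. By induction on formulas, the modified rules generate exactly $\B(Q)$. They are effective, so the formulas can be
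enumerated. A further search for proofs in $\Z$ enumerates the valid sentences.
\end{proof}

If a decidable syntax is wanted, each second-order quantifier can be annotated with the proof in $\Z$ that licenses it.

\section{Conclusion}

The failure of Beth's theorem for $\FO(Q)$ can be repaired, in ZFC, while keeping countable compactness, the enumerability
of the valid sentences, and the existence of models of size at most $\aleph_1$. The least possible repair already has
these properties. The enumerations in Theorem \ref{final} are given by fixed algorithms, so neither the formulas nor the
valid sentences of $\B(Q)$ can be changed by forcing.

By Example \ref{ex}, $\B(Q)$ does not have interpolation, even in the weaker Souslin--Kleene form. Our proof depends on the
uniqueness of all second-order witnesses, and so it does not apply to projective definitions. We do not know whether ZFC
proves that $\FO(Q)$ has a countably compact extension with both the Beth property and the Souslin--Kleene property.

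\end{document}
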